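\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\DeclareMathOperator{\dist}{dist}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Borel directions and differentiation]{On the Borel directions of an entire function and its derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Borel directions of an entire function $f$ of order $0<\rho<\infty$ with those of its derivative. Milloux proved in 1951 that every Borel direction of $f'$ is a Borel direction of $f$. We show that the converse is false for every $\rho$. In fact, every direction can be a Borel direction of $f$ while $f'$ has only $\max\{2,\lceil 2\rho\rceil\}$ of them, and this number is the least possible. We also prove two substitutes for the converse. Each connected component of the set of Borel directions of $f$ contains a Borel direction common to all the derivatives, and each Borel direction of $f$ lies within the angle $\pi/(2\max\{1,\rho\})$ of a common one. This angle is sharp. Finally, we show that a set of Borel directions is always preserved by differentiation if and only if it has empty interior.
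\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the effect of differentiation on the angular distribution of the values of an entire function. Let $f$ be entire of order $\rho$, where $0<\rho<\infty$, and let $\T=\mathbb{R}/2\pi\mathbb{Z}$ be the circle of directions. For an arc $I\subset\T$, let $n(r,I,a)$ count, with multiplicity, the solutions of $f(z)=a$ with $0<|z|\le r$ and $\arg z\in I$. A direction $\theta$ is a \emph{Borel direction} of $f$ if, for every open arc $I$ containing $\theta$,
\[
\limsup_{r\to\infty}\frac{\log^+ n(r,I,a)}{\log r}=\rho
\]
for all $a\in\C$ with at most one exception. We write $\B(f)$ for the closed set of these directions.

Valiron \cite{V} proved that $\B(f)$ is not empty, and he raised the problem of comparing the Borel directions of a function with those of its derivative, which has the same order. In 1934, Rauch \cite{R} gave a condition under which a Borel direction of an entire function $f$ is also one of $f'$, and Chuang \cite{Chu} obtained a conditional result for meromorphic functions. The basic unconditional result goes in the opposite direction.

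\begin{theorem}[Milloux \cite{M}]\label{thm:milloux}
If $f$ is an entire function of finite positive order, then $\B(f')\subset\B(f)$.
\end{theorem}

It follows that the set of common Borel directions,
\[
\B_\infty(f):=\bigcap_{k\ge0}\B(f^{(k)}),
\]
is not empty. Later proofs of Theorem \ref{thm:milloux}, and extensions to some classes of meromorphic functions, are described in Yang's book \cite{Ya}. Drasin and Weitsman \cite{DW} constructed entire functions with prescribed Borel directions, and Chern \cite{Che} found a meromorphic function of order zero that shares no Borel direction with its derivative.

Theorem \ref{thm:milloux} says that the Borel directions of an entire function survive integration. Whether they survive differentiation, which is the question addressed in Rauch's note, has to our knowledge remained open. We answer it in the negative for every finite positive order. We also find sharp limits on how much can be lost, and we determine the sets $\B(f)$ for which nothing can be lost.

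The mechanism can be seen in the polynomial $p(z)=e^{Kn}(s^n-(z-1)^n)$, where $0<s<1$ and $K,n$ are large. It takes moderate values near the circle $|z-1|=s$, whereas $p'$ takes moderate values only near the center. Seen from the origin, the first set occupies an arc of directions and the second almost a single direction. Examples of this kind are very unstable, as Totik \cite{To} showed, so one cannot simply multiply them together. Instead, we first construct subharmonic models for $\log|f|$ and $\log|f'|$, and then realize both by one entire function.

\subsection{Notation}

The number $\rho\in(0,\infty)$ is fixed throughout. Unless stated otherwise, asymptotic notation refers to $r=|z|\to\infty$. The letter $C$ denotes constants that may vary, and the exponents $\sigma,\sigma',\tau$ are positive.

For $I\subset\T$, put $\Sigma(I):=\{z\ne0:\arg z\in I\}$. The length of an arc $I$ is $|I|$. A \emph{gap} of a nonempty closed set $E\subset\T$ is a component of $\T\setminus E$. A gap is \emph{long} if its length exceeds $\pi/\rho$, and \emph{short} otherwise. We set
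\[
E_\alpha:=\{\theta\in\T:\dist(\theta,E)\le\alpha\}.
\]

The Riesz measure of a subharmonic function $w$ is $\mu_w=\Delta w/2\pi$, and $\mu_w(r,I)$ is the mass it gives to $\Sigma(I)\cap\{|z|\le r\}$. Area measure is denoted by $dA$. A function $\varphi$ is \emph{negligible on $I$} if
\[
\frac1{r^2}\int_{\Sigma(I)\cap\{r\le|z|\le2r\}}|\varphi|\,dA=O(r^\sigma)\quad\text{for some }\sigma<\rho.
\]
Finally, for the entire function $f$ under discussion, we write
\[
u_k:=\tfrac12\log\bigl(1+|f^{(k)}|^2\bigr),\qquad k\ge0.
\]
These functions are smooth, nonnegative and subharmonic.

\section{Main Results}

\subsection{Loss of Borel directions}

Our first theorem shows that the converse of Theorem \ref{thm:milloux} fails, and it allows $\B(f')$ to be prescribed.

\begin{theorem}\label{thm:loss}
Let $0<\rho<\infty$ and $0<\alpha\le\pi/2$. Let $E\subset\T$ be a nonempty closed set whose gaps all have length at most $\pi/\rho$. Then there is an entire function $f$ of order $\rho$ such that
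\[
\B(f')=E\qquad\text{and}\qquad\B(f)=E_\alpha.
\]
\end{theorem}

For $\rho\le1/2$, every nonempty closed set satisfies the hypothesis.

\begin{example}[A single direction]\label{ex:one}
For $\rho\le1/2$, take $E=\{0\}$ and $\alpha=\pi/2$. Every ray in the closed right half-plane is a Borel direction of $f$, but the positive axis is the only Borel direction of $f'$.
\end{example}

\begin{example}[Order one]
For $\rho=1$, take $E=\{0,\pi\}$ and $\alpha=\pi/2$. Every direction is a Borel direction of $f$, but $f'$ has the same two Borel directions as $\sin z$.
\end{example}

\subsection{Directions common to all derivatives}\label{sec:common}

In Theorem \ref{thm:loss}, the lost directions form arcs attached to $\B(f')$, and they stay within a right angle of $\B(f')$. Both features are unavoidable.

\begin{theorem}\label{thm:common}
Let $f$ be an entire function of order $\rho\in(0,\infty)$.
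\begin{enumerate}[(i)]
\item\label{it:comp} Every connected component of $\B(f)$ meets $\B_\infty(f)$.
\item\label{it:dist} Every $\theta\in\B(f)$ satisfies
\[
\dist\bigl(\theta,\B_\infty(f)\bigr)\le\frac{\pi}{2\max\{1,\rho\}}.
\]
\end{enumerate}
\end{theorem}

By Example \ref{ex:one}, a component may contain just one common direction, and its endpoints need not survive. The next corollary shows that the constant in \eqref{it:dist} is attained for every $\rho$.

\begin{corollary}\label{cor:full}
Let $E\subset\T$ be nonempty and closed. There is an entire function $f$ of order $\rho$ with $\B(f)=\T$ and $\B(f')=E$ if and only if every gap of $E$ has length at most $\pi/\max\{1,\rho\}$. In particular, when $\B(f)=\T$, the least possible number of Borel directions of $f'$ is $\max\{2,\lceil2\rho\rceil\}$.
\end{corollary}

\begin{proof}
For necessity, apply Theorem \ref{thm:common}\eqref{it:dist} to the midpoint of a gap. For sufficiency, apply Theorem \ref{thm:loss} with $\alpha=\pi/2$.
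\end{proof}

\subsection{Sets that are always preserved}

We can now say exactly when $\B(f)$ determines $\B(f')$.

\begin{theorem}\label{thm:rigid}
Let $F$ be the set of Borel directions of some entire function of order $\rho\in(0,\infty)$.
\begin{enumerate}[(i)]
\item\label{it:rigid} If $F$ has empty interior, then every entire $f$ of order $\rho$ with $\B(f)=F$ satisfies $\B(f^{(k)})=F$ for all $k$.
\item\label{it:flex} If $\theta_0$ is an interior point of $F$, then for every sufficiently small $\delta>0$ there is an entire $f$ of order $\rho$ with
\[
\B(f)=F\qquad\text{and}\qquad\B(f')=F\setminus(\theta_0-\delta,\theta_0+\delta).
\]
\end{enumerate}
\end{theorem}

Part \eqref{it:rigid} follows at once from Theorems \ref{thm:milloux} and \ref{thm:common}\eqref{it:comp}, since the components of $F$ are then points.

\begin{remark}
We do not describe all possible pairs $(\B(f),\B(f'))$, and we make no claim about functions of order $0$ or $\infty$.
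\end{remark}

\subsection{Overview and outline}

Section \ref{sec:positive} contains the proof of Theorem \ref{thm:common}. In Section \ref{sec:construct}, we prove a general realization theorem and deduce Theorems \ref{thm:loss} and \ref{thm:rigid}\eqref{it:flex}. Three routine lemmas are proved in Appendix \ref{sec:appendix}.

Several of the techniques are known. Prescribing Borel directions through a subharmonic model goes back to \cite{DW}. The comparison of $f$ and $f'$ through potentials, with $f$ nearly constant where $f'$ is comparatively small, is central in Eremenko's work; see \cite{E}. We use Yulmukhametov's approximation theorem \cite{Yu}. We also insert one random zero to keep $\log|f'|$ from being too small; a single random root serves this purpose for polynomials in the local law of O'Rourke and Williams \cite{OW}.

\section{Proof of Theorem \ref{thm:common}}\label{sec:positive}

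\subsection{Tools}

For $w$ subharmonic in $\C$, define a closed set $\Rz(w)\subset\T$ as follows: $\theta\notin\Rz(w)$ if and only if $\mu_w(r,I)=O(r^\sigma)$ for some open arc $I\ni\theta$ and some $\sigma<\rho$. By compactness, such a bound holds on every closed arc disjoint from $\Rz(w)$.

\begin{lemma}\label{lem:criterion}
If $f$ is entire of order $\rho$, then $\B(f^{(k)})=\Rz(u_k)$ for all $k\ge0$.
\end{lemma}

\begin{lemma}\label{lem:compare}
Let $w$ be subharmonic in $\C$, and let $I$ be an open arc or $\T$.
\begin{enumerate}[(i)]
\item If $\tilde w$ is subharmonic in $\C$ and $w-\tilde w$ is negligible on $I$, then $\Rz(w)\cap I=\Rz(\tilde w)\cap I$.
\item If $h$ is harmonic in $\Sigma(I)$ and $w-h$ is negligible on $I$, then $\Rz(w)\cap I=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:green}
Let $w\ge0$ be smooth and subharmonic in $\C$, and let $I$ be an open arc with $|I|<2\pi$. Suppose $\mu_w(r,I)=O(r^\sigma)$, where $\sigma<\min\{\rho,\pi/|I|\}$. Then there is a function $P\ge0$ such that $w+P$ is harmonic in $\Sigma(I)$ and
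\begin{equation}\label{eq:green}
\int_I\ \sup_{r\le t\le2r}P(te^{iy})\,dy=O(r^\sigma).
\end{equation}
In particular, $P$ is negligible on $I$. Moreover, for each $\sigma'>\sigma$ and almost every $y\in I$, we have $P(re^{iy})=O(r^{\sigma'})$.
\end{lemma}

For the rest of this section, $f$ is entire of order $\rho$. We will use three further standard facts. First,
\begin{equation}\label{eq:logder}
(u_k-u_0)^+\le\log^+|f^{(k)}/f|,
\end{equation}
and the mean of the right side over $|z|=r$ is $O(\log r)$, by the lemma on the logarithmic derivative \cite{H}. Second, Taylor's formula gives
\begin{equation}\label{eq:taylor}
u_0(z)\le\max_{0\le t\le1}u_k(tz)+O(\log|z|).
\end{equation}

The third is the Phragm\'en--Lindel\"of principle in the following form. Let $w$ be subharmonic in a sector of opening less than $\pi/\rho$, with $w\le C_\eps(1+|z|^{\rho+\eps})$ for every $\eps>0$. If $w\le C(1+|z|^\tau)$ on the sides of the sector, where $\tau<\rho$, then a bound of the same form holds inside.

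The next lemma is classical (see \cite{Ca}); we include its short proof.

\begin{lemma}\label{lem:long}
\leavevmode
\begin{enumerate}[(i)]
\item\label{it:small} If $\theta$ lies in a long gap of $\B(f)$, then for some $\tau<\rho$ we have $u_0=O(r^\tau)$ uniformly in a sector about $\theta$.
\item\label{it:nolong} A long gap of $\B(f^{(k)})$ contains no point of $\B(f)$.
\item\label{it:wide} If $\B(f)$ has long gaps, then each component of the complement of their union has length at least $\pi/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{it:small}, choose a closed subarc $K$ of the gap, with $|K|>\pi/\rho$ and with $\theta$ in its interior. Then $\mu_{u_0}(r,K)=O(r^\sigma)$ for some $\sigma<\rho$. Choose an open arc $I\subset K$ containing $\theta$ with $\sigma<\pi/|I|<\rho$. By Lemma \ref{lem:green}, $u_0$ has a nonnegative harmonic majorant in $\Sigma(I)$. Mapping this sector to a half-plane and applying Harnack's inequality shows that the majorant is $O(r^{\pi/|I|})$ in every smaller sector.

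For \eqref{it:nolong}, apply \eqref{it:small} to $f^{(k)}$. By \eqref{eq:taylor}, $u_0$ is negligible near each direction of the gap. Now use Lemmas \ref{lem:criterion} and \ref{lem:compare} with $h=0$.

For \eqref{it:wide}, suppose a component is shorter than $\pi/\rho$. Enlarge it slightly to an open arc $I$ with $|I|<\pi/\rho$ whose endpoints lie in long gaps. By \eqref{it:small} and the Phragm\'en--Lindel\"of principle, $u_0$ is negligible on $I$, so $I\cap\B(f)=\emptyset$. This is impossible, because the endpoints of a gap belong to $\B(f)$.
\end{proof}

\subsection{Proof of part \eqref{it:comp}}

The main step is to show that $f$ cannot be much larger than $f'$ away from the Borel directions.

\begin{lemma}\label{lem:ray}
Suppose $\theta\notin\B(f)\cup\B(f')$. Then there are directions $y$ arbitrarily close to $\theta$ such that, for some $\tau<\rho$ depending on $y$,
\[
u_0(re^{iy})\le u_1(re^{iy})+O(r^\tau).
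\]
\end{lemma}

\begin{proof}
We may assume $\theta=0$. Choose an open arc $I$ centered at $0$, with $|I|<\min\{\pi/\rho,2\pi\}$, and $\sigma<\rho$ such that $\mu_{u_k}(r,I)=O(r^\sigma)$ for $k=0,1$. Let $h_k=u_k+P_k$ be the harmonic functions given by Lemma \ref{lem:green}. We have
\[
(h_1-h_0)^+\le(u_1-u_0)^++P_1.
\]
The left side is subharmonic. By \eqref{eq:green}, \eqref{eq:logder} and the sub-mean value inequality, it is $O(r^\sigma)$ pointwise in $\Sigma(I')$, where $I'$ is the middle half of $I$. Hence, for a large constant $C$, the function
\[
H:=h_0-h_1+C\Re z^\sigma
\]
is positive and harmonic in $\Sigma(I')\cap\{|z|>1\}$.

Fix $\sigma'\in(\sigma,\rho)$. For almost every $y\in I'$, both $P_0$ and $P_1$ are $O(r^{\sigma'})$ on the ray $\arg z=y$. Fix such a $y$, and regard all functions as functions of the radius on this ray. Then
\begin{equation}\label{eq:H}
u_0(t)-u_1(t)=H(t)+O(t^{\sigma'}).
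\end{equation}
By Harnack's inequality, there is a $\kappa>0$ such that $H(t)\ge(t/r)^\kappa H(r)$ for $2\le t\le r$. Choose $\lambda\in(0,1)$ close to $1$, and then $\tau$, so that
\[
\max\{\lambda\rho,\ \sigma'+\kappa(1-\lambda)\}<\tau<\rho.
\]
By \eqref{eq:H}, it suffices to show that $H(r)<r^\tau$ for all large $r$.

Suppose that $r$ is large and $H(r)\ge r^\tau$. For $r^\lambda\le t\le r$ we have $H(t)\ge r^{\tau-\kappa(1-\lambda)}$. This exponent exceeds $\sigma'$, so \eqref{eq:H} gives $u_0(t)-u_1(t)\ge\log r$. Thus, on this whole segment,
\[
\Bigl|\frac{du_0}{dt}\Bigr|\le\frac{|f'|}{(1+|f|^2)^{1/2}}\le e^{u_1-u_0}\le\frac1r.
\]
It follows that $u_0(r)\le u_0(r^\lambda)+1=o(r^\tau)$, since $f$ has order $\rho$ and $\lambda\rho<\tau$. But \eqref{eq:H} and $u_1\ge0$ give $u_0(r)\ge r^\tau/2$, a contradiction.
\end{proof}

We now show that every component $K$ of $\B(f)$ meets $\B(f')$. Otherwise $K$ lies in a gap $J$ of $\B(f')$, and $J$ is short by Lemma \ref{lem:long}\eqref{it:nolong}. Choose an open arc $I\supset K$ whose closure lies in $J$, so that $|I|<\pi/\rho$. Lemma \ref{lem:green} gives a harmonic function $h=u_1+P$ in $\Sigma(I)$, with $P\ge0$ negligible on $I$.

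Since $K$ is a component, $I$ contains directions outside $\B(f)$ on both sides of $K$. Lemma \ref{lem:ray} then yields $\tau<\rho$ and directions $y_-,y_+\in I$, with $K\subset(y_-,y_+)\subset I$, along which
\[
u_0-h\le u_0-u_1\le C(1+r^\tau).
\]
The function $u_0-h$ is subharmonic and at most $u_0$. By the Phragm\'en--Lindel\"of principle, it is at most $C(1+r^\tau)$ between these two rays. On the other hand, $h-u_0\le P+(u_1-u_0)^+$. Therefore $u_0-h$ is negligible on $(y_-,y_+)$. By Lemmas \ref{lem:criterion} and \ref{lem:compare}, this arc misses $\B(f)$, which is a contradiction.

Let $K_1$ be a component of $\B(f')$ that meets $K$. By Theorem \ref{thm:milloux}, $K_1\subset K$. Repeating the argument gives components $K_k$ of $\B(f^{(k)})$ with $K\supset K_1\supset K_2\supset\cdots$. These compact sets have a common point, which proves \eqref{it:comp}.

\subsection{Proof of part \eqref{it:dist}}

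The compact sets $\B(f^{(k)})$ decrease, so it is enough to prove the bound with $\B(f^{(k)})$ in place of $\B_\infty(f)$, for each $k$. If $\rho\ge1$, this follows from Lemma \ref{lem:long}\eqref{it:nolong}.

Let $\rho<1$, and suppose that $\dist(\theta,\B(f^{(k)}))>\beta>\pi/2$. We must show that $\theta\notin\B(f)$, and we may assume $\theta=0$. Let $\nu$ be the restriction of $\mu_{u_k}$ to the sector $|\arg z|<\beta$. Its mass in $\{|z|\le r\}$ is $O(r^\sigma)$ for some $\sigma<\rho$. Since $u_k$ is smooth and has order less than one, the Hadamard representation \cite[Chapter 4]{HK} gives $u_k=u_k(0)+h+q$, where
\[
h(z)=\int\log\Bigl|1-\frac z\xi\Bigr|\,d(\mu_{u_k}-\nu)(\xi),\qquad
q(z)=\int\log\Bigl|1-\frac z\xi\Bigr|\,d\nu(\xi).
\]
We have
\[
q(z)\le\int\log(1+|z|/|\xi|)\,d\nu(\xi)\le C(1+|z|^\sigma).
\]
The circular means of $q$ are at least $q(0)=0$, so $q$ is negligible on $\T$.

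Let $I$ be the arc $|y|<\beta-\pi/2$. The function $h$ is harmonic in $\Sigma(I)$. If $z\in\Sigma(I)$ and $|\arg\xi|\ge\beta$, then $\Re(z/\xi)\le0$, so $|1-tz/\xi|$ increases with $t\ge0$. Thus $h$ is nondecreasing along each ray of $\Sigma(I)$, and \eqref{eq:taylor} gives $u_0\le h+O(r^\sigma)$ there. Also $h-u_0\le(u_k-u_0)^++|q|$. Hence $u_0-h$ is negligible on $I$, and $0\notin\B(f)$. This completes the proof of Theorem \ref{thm:common}.

\section{Proof of Theorems \ref{thm:loss} and \ref{thm:rigid}}\label{sec:construct}

Both constructions follow from one result, which reduces them to finding subharmonic functions with suitable local minima.

\begin{definition}
Let $E\subset\T$ be nonempty and closed, and let $\eps>0$. An \emph{$(E,\eps)$-block} is a continuous subharmonic function $W\ge0$ on $\C$ that is harmonic in $\Sigma(\T\setminus E_\eps)$ and satisfies
\begin{equation}\label{eq:block}
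W(z)\le C|z|^\rho\min\{|z|,|z|^{-1}\}^\kappa,\qquad z\ne0,
\end{equation}
for some $C>0$ and $0<\kappa<\rho$.
\end{definition}

\begin{theorem}\label{thm:realize}
Let $E\subset F\subset\T$ be nonempty closed sets, and let $F_0$ be a dense subset of $F\setminus E$. Suppose the following hold for all sufficiently small $\eps>0$.
\begin{enumerate}[(a)]
\item\label{it:a} For each $\theta\in E$, some $(E,\eps)$-block is not harmonic in the sector $|\arg z-\theta|<\eps$.
\item\label{it:b} For each $\theta\in F_0$, there are an $(E,\eps)$-block $W$, a closed disk $D\subset\Sigma(F)$, and a point $z_0\in D$ of argument $\theta$ such that $W(z_0)<\min_{\partial D}W$.
\end{enumerate}
Then there is an entire function $f$ of order $\rho$ with $\B(f)=F$ and $\B(f')=E$.
\end{theorem}

\subsection{From potentials to entire functions}

We use the following form of Yulmukhametov's theorem.

\begin{theorem}[Yulmukhametov \cite{Yu}]\label{thm:yul}
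Let $V$ be a subharmonic function of finite order in $\C$. There are an entire function $g$ and a family of disks, with finite sum of radii, such that
\[
\bigl|\log|g(z)|-V(z)\bigr|\le C\log|z|
\]
for all $|z|\ge2$ outside these disks.
\end{theorem}

The next lemma approximates two potentials at once, one by a function and the other by its derivative.

\begin{lemma}\label{lem:transfer}
Let $V$ be continuous and subharmonic in $\C$, with $0\le V(z)\le|z|^\rho$. Let $r_2\ge4$ and $r_{j+1}\ge r_j^4$, and put
\[
R_j:=\{r_j^{1-1/j}\le|z|\le r_j^{1+1/j}\},\qquad j\ge2.
\]
For $j$ in some set of indices, let $\ell_j>0$ and let $\Omega_j\subset R_j$ be a closed disk of radius greater than $j$. Suppose that
\begin{equation}\label{eq:barrier}
V(z)\ge\ell_j+r_j^{\rho/2}\quad\text{whenever }z\in\Omega_j\text{ and }\dist(z,\partial\Omega_j)\le j.
\end{equation}
Define $U=\max\{V,\ell_j\}$ on each $\Omega_j$, and $U=V$ elsewhere. Then $U$ is subharmonic, and there is an entire function $f$ of order at most $\rho$ such that $u_0-U$ and $u_1-V$ are negligible on $\T$.
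\end{lemma}

\begin{proof}
The annuli $R_j$ are disjoint, and $U=V$ near each $\partial\Omega_j$, so $U$ is subharmonic. Take $g$ from Theorem \ref{thm:yul}. The maximum principle, applied on circles that avoid the exceptional disks, shows that $g$ has order at most $\rho$.

We first construct an entire function that is close to $e^{\ell_j}$ in $\Omega_j$, up to an error of size $|g|$. For large $j$, there is a circle $\Gamma_j$, concentric with $\Omega_j$ and inside the ring in \eqref{eq:barrier}, that misses all the exceptional disks. On this circle, $\log|g|\ge\ell_j+r_j^{\rho/2}-C\log r_j$. After discarding finitely many disks, which changes $U$ only on a bounded set, we therefore have
\[
\oint_{\Gamma_j}\frac{e^{\ell_j}}{|g(\xi)|}\,|d\xi|\le2^{-j}.
\]
For $z\notin\Gamma_j$, define
\[
Q_j(z):=\frac1{2\pi i}\oint_{\Gamma_j}\frac{e^{\ell_j}}{g(\xi)}\,\frac{d\xi}{\xi-z}.
\]
Then $|Q_j|,|Q_j'|\le2^{-j}$ at distance at least $1$ from $\Gamma_j$. Let $a(z)$ equal $e^{\ell_j}$ inside $\Gamma_j$, for each $j$, and $0$ elsewhere. The continuations of $Q_j$ across $\Gamma_j$ from the inside and from the outside differ by $e^{\ell_j}/g$. Hence
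\[
\Lambda:=a-g\sum_jQ_j
\]
extends to an entire function. At distance at least $1$ from all the circles,
\begin{equation}\label{eq:Lambda}
|\Lambda-a|\le|g|\qquad\text{and}\qquad|\Lambda'|\le|g|+|g'|.
\end{equation}
For every large $r$, there is a circle $|z|=r'$ with $r\le r'\le r^{1+o(1)}$ at distance at least $1$ from all the $R_j$. On it $|\Lambda|\le|g|$, so $\Lambda$ has order at most $\rho$.

By Hadamard's factorization, $\int_{|z|\le r}|g'/g|\,dA$ grows at most like a power of $r$. We can thus fix an integer $M\ge2$ for which the set $\{|g'|>|z|^{M-1}|g|\}$ has finite area. Let $X$ be the union of this set, the exceptional disks, the disk $|z|\le4$, and the $1$-neighborhoods of the circles $\Gamma_j$. Then
\begin{equation}\label{eq:thin}
\text{the area of }X\cap\{r\le|z|\le2r\}\text{ is }O(r).
\end{equation}
Put $G=z^Mg$. Outside $X$, \eqref{eq:Lambda} gives $|\Lambda-a|\le|G|$ and $|\Lambda'|\le|G|/2$.

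For $|\omega|=1$, consider the entire function
\[
f_\omega(z):=(z-\omega)G(z)+\Lambda(z),
\]
which has order at most $\rho$. Let $u_0,u_1$ be the functions associated with $f_\omega$. Outside $X$ we have $U=\max\{V,\log a\}$, and $U,V\ge0$. Hence, uniformly in $\omega$,
\begin{equation}\label{eq:upper}
u_0\le U+C\log|z|\quad\text{and}\quad u_1\le V+C\log|z|,\qquad z\notin X.
\end{equation}

For the lower bounds, let $\omega$ be uniformly distributed on the unit circle. Jensen's formula gives $\mathbb{E}\log|b-\omega c|=\log\max\{|b|,|c|\}$. For $z\notin X$, it follows that
\begin{align*}
\mathbb{E}\log|f_\omega|&=\log\max\{|zG+\Lambda|,|G|\}\ge\log\frac{\max\{|G|,a\}}{2+|z|}\ge U-C\log|z|,\\
\mathbb{E}\log|f_\omega'|&=\log\max\{|G+zG'+\Lambda'|,|G'|\}\ge\log\frac{|G|}{2(1+|z|)}\ge V-C\log|z|.
\end{align*}
Since $u_k\ge\log|f_\omega^{(k)}|$, these bounds and \eqref{eq:upper} yield
\[
\mathbb{E}\bigl(|u_0-U|+|u_1-V|\bigr)\le C\log|z|,\qquad z\notin X.
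\]

Let $Y_m$ be $4^{-m}$ times the integral of $|u_0-U|+|u_1-V|$ over $\{2^m\le|z|\le2^{m+1}\}\setminus X$. Then $\mathbb{E}Y_m=O(m)$, so $\sum m^{-3}Y_m<\infty$ almost surely. Fix an $\omega$ for which this sum converges, and set $f=f_\omega$. Then $Y_m=O(m^3)$. On $X$, all four functions are $O(r^{\rho+1/2})$, so by \eqref{eq:thin} the set $X$ contributes $O(r^{\rho-1/2})$ to the normalized integrals. Both differences are therefore negligible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:realize}}

Choose countable dense subsets of $E$ and of $F_0$, and let $(\theta_j)_{j\ge2}$ list each of their points infinitely often. Take small numbers $\eps_j\to0$. Let $W_j$ be the $(E,\eps_j)$-block provided for $\theta_j$ by \eqref{it:a} or \eqref{it:b}. After multiplying $W_j$ by a positive constant, we may assume that \eqref{eq:block} holds with $C=2^{-j}$ and $\kappa=\kappa_j$.

If $\theta_j\in E$, put $W_j^*=W_j$. If $\theta_j\in F_0$, let $D_j$ and $z_j$ be the disk and the point in \eqref{it:b}, and choose $c_j$ with
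\[
W_j(z_j)<c_j<\min_{\partial D_j}W_j.
\]
Put $W_j^*=\max\{W_j,c_j\}$ on $D_j$ and $W_j^*=W_j$ elsewhere.

In both cases $W_j^*$ is subharmonic, and it is not harmonic in the sector $|\arg z-\theta_j|<\eps_j$. Indeed, in the second case it equals $c_j$ near $z_j$ and exceeds $c_j$ where the ray through $z_j$ meets $\partial D_j$. So there is a smooth function $0\le\varphi_j\le1$, with compact support in this sector, such that
\[
b_j:=\frac1{2\pi}\int W_j^*\,\Delta\varphi_j\,dA>0.
\]
Let $K_j\subset\C\setminus\{0\}$ be a compact annulus centered at $0$ that contains the support of $\varphi_j$, and also $D_j$ when it is defined. Put $\delta_j=\pi b_j/\|\Delta\varphi_j\|_1$.

For a rapidly increasing sequence $(r_j)$, define
\[
V(z):=\sum_{j\ge2}r_j^\rho\,W_j(z/r_j).
\]
By \eqref{eq:block}, the series converges locally uniformly, and $V$ is a continuous subharmonic function with $0\le V\le|z|^\rho$. For $m\ne j$, the $m$th term of $r_j^{-\rho}V(r_jz)$ is at most
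\[
2^{-m}|z|^\rho\min\Bigl\{\frac{r_j|z|}{r_m},\frac{r_m}{r_j|z|}\Bigr\}^{\kappa_m}.
\]
This is at most $2^{-m}\delta_j$ on $K_j$ once the later of $r_m,r_j$ is large enough. We can therefore choose the $r_j$ inductively so that $r_2\ge4$, $r_{j+1}\ge r_j^4$, and
\begin{equation}\label{eq:choice}
r_jK_j\subset R_j,\qquad \frac{b_j}2\ge r_j^{-1/j},\qquad 0\le r_j^{-\rho}V(r_jz)-W_j(z)\le\delta_j\ \text{ on }K_j.
\end{equation}
When $\theta_j\in F_0$, set $\Omega_j=r_jD_j$ and $\ell_j=c_jr_j^\rho$. Since $W_j-c_j$ is bounded below by a positive constant near $\partial D_j$, taking $r_j$ large also ensures the remaining hypotheses of Lemma \ref{lem:transfer}. Let $U$ and $f$ be as in that lemma. We claim that
\begin{equation}\label{eq:claim}
\Rz(V)=E\qquad\text{and}\qquad\Rz(U)=F.
\end{equation}

By \eqref{eq:choice}, $|r_j^{-\rho}U(r_jz)-W_j^*(z)|\le\delta_j$ on $K_j$. Consequently,
\[
\int\varphi_j(z/r_j)\,d\mu_U(z)\ge\tfrac12b_jr_j^\rho\ge r_j^{\rho-1/j}.
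\]
If $\theta$ is a listed direction and $I$ is an open arc containing it, then $\mu_U(r_j^{1+1/j},I)\ge r_j^{\rho-1/j}$ for infinitely many $j$. Thus $\theta\in\Rz(U)$. If $\theta\in E$, the same argument applies to $V$. Taking closures gives $F\subset\Rz(U)$ and $E\subset\Rz(V)$.

If $\theta\notin E$, then all but finitely many terms of $V$ are harmonic in a fixed sector about $\theta$. Each remaining term has order less than $\rho$, so $\theta\notin\Rz(V)$ by Jensen's formula. If $\theta\notin F$, then in addition $U=V$ in a sector about $\theta$, so $\theta\notin\Rz(U)$. This proves \eqref{eq:claim}.

Lemma \ref{lem:compare} now gives $\Rz(u_0)=F$ and $\Rz(u_1)=E$. Since $F\ne\emptyset$, the order of $f$ cannot be less than $\rho$. Lemma \ref{lem:criterion} completes the proof.

\subsection{Constructing blocks}

Call $S$ a \emph{seed} if it is a continuous nonnegative subharmonic function on $\C$ that vanishes near $0$ and is $O(|z|^\sigma)$ for some $\sigma<\rho$.

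For an open arc $I$ with midpoint $y_I$, let $\Poi_I[\varphi]$ be the Poisson integral in $\Sigma(I)$ of the boundary values of $\varphi$. For real $s$ with $|s|<\pi/|I|$,
\begin{equation}\label{eq:poisson}
\Poi_I\bigl[|z|^s\bigr]=|z|^s\,\frac{\cos(s(\arg z-y_I))}{\cos(s|I|/2)}.
\end{equation}

\begin{lemma}\label{lem:sweep}
Let $E\subset\T$ be nonempty and closed, and let $\eps>0$. Let $S$ be a seed that vanishes on $\Sigma(I)$ for every component $I$ of $\T\setminus E_\eps$ lying in a long gap of $E$. Define $S^\eps$ by replacing $S$ with $\Poi_I[S]$ on $\Sigma(I)$ for every other component $I$. Then $S^\eps$ is an $(E,\eps)$-block, $S^\eps\ge S$, and $S^\eps=S$ on $\Sigma(E_\eps)$.

If, moreover, $\theta\in E$, $S(e^{i\theta})=0$, and $S(re^{i\theta})>0$ for some $r$, then $S^\eps$ satisfies condition \eqref{it:a} of Theorem \ref{thm:realize} at $\theta$.
\end{lemma}

\begin{proof}
There are finitely many arcs $I$ on which $S$ is replaced, and each has $|I|<\pi/\rho$. Choose a small $\kappa>0$ such that $\rho+\kappa<\pi/|I|$ for all of them and $S=O(|z|^{\rho-\kappa})$. Since $S$ vanishes near $0$, both bounds $S\le C|z|^{\rho\pm\kappa}$ hold on all of $\C$. By \eqref{eq:poisson}, the Poisson integrals converge and $S^\eps$ is a continuous function satisfying \eqref{eq:block}.

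The Phragm\'en--Lindel\"of principle gives $S^\eps\ge S$. Hence the sub-mean value inequality holds at points where $S^\eps=S$, and $S^\eps$ is subharmonic. The last assertion follows from the minimum principle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loss}}

We apply Theorem \ref{thm:realize} with $F=E_\alpha$ and $F_0=\{\theta:0<\dist(\theta,E)<\alpha\}$. There are no long gaps, so Lemma \ref{lem:sweep} applies to every seed. For $\eta,t>0$, let
\begin{equation}\label{eq:seed1}
p(z):=\log|1-z|+\eta\log\frac{|z|}t,\qquad S:=p^+.
\end{equation}
Then $S$ is a seed that vanishes at $1$ and is positive for large $|z|$. Its rotations give condition \eqref{it:a}.

To check \eqref{it:b}, fix $\eps>0$ and $\theta\in F_0$. After a rotation, we may assume that $0\in E$ and $0<|\theta|<\alpha$. Put $z_0=e^{i\theta}\cos\theta$, so that $|z_0-1|=|\sin\theta|$. Choose $s$ with $|\sin\theta|<s<\sin\alpha$, and let $D=\{|z-1|\le s\}$. Then $z_0\in D\subset\Sigma(F)$. For $\xi\in\partial D$,
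\begin{equation}\label{eq:margin}
p(\xi)-p(z_0)\ge\log\frac{s}{|\sin\theta|}+\eta\log(1-s).
\end{equation}
The right side does not depend on $t$. Fix $\eta$ so small that it is positive.

Let $I$ be a component of $\T\setminus E_\eps$. The closure of $\Sigma(I)$ lies at some distance $d>0$ from $1$. In this sector $p$ is harmonic and $|p|\le C(1+|\log|z||)$, so $p=\Poi_I[p]$. With $t'=td^{-1/\eta}$, the negative part of $p$ satisfies
\[
p^-(z)\le\eta\log^+\frac{t'}{|z|}\le\frac\eta\rho\Bigl(\frac{t'}{|z|}\Bigr)^\rho
\]
on the sides of the sector. By \eqref{eq:poisson} with exponent $-\rho$, the function $S^\eps-p=\Poi_I[p^-]$ tends to $0$ at each point of $\Sigma(I)$ as $t\to0$.

Also $p(z_0)>0$ for small $t$. So $S^\eps(z_0)-p(z_0)\to0$ as $t\to0$, whether or not $\theta\in E_\eps$. Since $S^\eps\ge p$ on $\partial D$, \eqref{eq:margin} gives $S^\eps(z_0)<\min_{\partial D}S^\eps$ for small $t$. This is \eqref{it:b}, and Theorem \ref{thm:loss} follows.

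\subsection{Proof of Theorem \ref{thm:rigid}}

Only part \eqref{it:flex} remains. We first attach a seed $S_{\theta,\eps}$ to each $\theta\in F$ and $0<\eps\le\eps_0$, where $\eps_0$ is small and fixed.

If $F$ has no long gap, let $S_{\theta,\eps}(z)=p^+(ze^{-i\theta})$, with $p$ as in \eqref{eq:seed1}. Otherwise, let $K$ be the component containing $\theta$ of the complement of the long gaps. By Lemma \ref{lem:long}\eqref{it:wide}, $|K|\ge\pi/\rho$. If $y_K$ is the midpoint of $K$, then
\[
\psi(z):=(ze^{-iy_K})^{\pi/(|K|+2\eps)}
\]
maps the sector over the open $\eps$-neighborhood of $K$ conformally onto the right half-plane, and its exponent is less than $\rho$. With $\zeta=\psi(e^{i\theta})$ and a constant $\eta>0$, put
\[
S_{\theta,\eps}:=\Bigl(\Re\psi-\tfrac12\Re\zeta+\eta\log\Bigl|\frac{\psi-\zeta}{\psi+\bar\zeta}\Bigr|\Bigr)^+
\]
in this sector, and $S_{\theta,\eps}=0$ elsewhere. The logarithm is negative, so this function vanishes near the boundary of the sector and is a seed. In both cases, $S_{\theta,\eps}$ vanishes at $e^{i\theta}$ and is positive far out on the ray of argument $\theta$.

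We claim that there are closed disks $D'\subset D\subset\Sigma(F)$ centered at $e^{i\theta_0}$, and constants $c,C_0>0$, such that for all $0<\eps\le\eps_0$ the seed $S=S_{\theta_0,\eps}$ satisfies
\begin{equation}\label{eq:pit}
S\ge c\ \text{ on }\partial D,\qquad S=0\ \text{ on }D',\qquad S\le C_0(1+|z|^\rho)\ \text{ on }\C.
\end{equation}
In the first case, fix any such $D$ and take $t$ small. In the second case, $\theta_0$ is interior to $K$. Near $e^{i\theta_0}$, the map $\psi$ therefore depends continuously on $\eps\in[0,\eps_0]$, and $\Re\zeta$ is bounded below by a positive constant. Choose $D$ so that $\Re\psi\ge\frac34\Re\zeta$ on $D$. Then choose $\eta$ so that the logarithmic term is at least $-\frac18\Re\zeta$ on $\partial D$. Both choices are uniform in $\eps$, and the logarithmic pole provides $D'$. This proves \eqref{eq:pit}.

Fix $q<1$ so close to $1$ that, for all small $\delta$,
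\[
\{q\le|z|\le1/q,\ |\arg z-\theta_0|\le\delta\}\subset D'.
\]
Put $J=(\theta_0-\delta,\theta_0+\delta)$ and $k=\pi/(4\delta)$, with $\delta$ small enough that $k>\rho$. The function
\[
h(z):=4C_0\,q^{k-\rho}\bigl(|z|^k+|z|^{-k}\bigr)\cos\bigl(k(\arg z-\theta_0)\bigr)
\]
is positive and harmonic in $\Sigma(J)$, where the cosine exceeds $1/2$. By \eqref{eq:pit}, $S\le h$ there; one checks this separately for $|z|<q$, for $q\le|z|\le1/q$, and for $|z|>1/q$. For $|z|=1$ we have $h\le8C_0q^{k-\rho}$, which is less than $c$ for all sufficiently small $\delta$.

Fix such a $\delta$, and let $E=F\setminus J$ and $F_0=J$. The gaps of $E$ are the gaps of $F$ and the short gap $J$. The endpoints of the arcs $K$ belong to $E$, so Lemma \ref{lem:sweep} applies to every $S_{\theta,\eps}$. It gives condition \eqref{it:a} of Theorem \ref{thm:realize}.

For \eqref{it:b}, let $S=S_{\theta_0,\eps}$. A positive harmonic function dominates the Poisson integral of its boundary values, so $S^\eps\le h$ in $\Sigma(J)$. Hence, for $\theta\in J$,
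\[
S^\eps(e^{i\theta})\le h(e^{i\theta})<c\le\min_{\partial D}S^\eps.
\]
Theorem \ref{thm:realize} now gives the required function.

\appendix

\section{Proof of assorted results from Section \ref{sec:positive}}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:criterion}}

It suffices to treat $k=0$. The density of $\mu_{u_0}$ is $\pi^{-1}|f'|^2(1+|f|^2)^{-2}$, so $\mu_{u_0}(r,I)$ is the average of $n(r,I,a)$ over $a$ with respect to normalized spherical area. If $\mu_{u_0}(r,I)=O(r^\sigma)$ and $\sigma<\sigma'<\rho$, then $\sum_m2^{-m\sigma'}n(2^m,I,a)$ is finite for almost every $a$. Thus $\B(f)\subset\Rz(u_0)$.

For the converse, we use the angular form of Ahlfors' covering theorem \cite[Chapter VII]{Ts}, applied to two distinct values $a,b\in\C$ and the omitted value $\infty$. It states that if the closure of an arc $I'$ lies in an open arc $I$, then
\[
\mu_{u_0}(r,I')\le C\bigl(n(2r,I,a)+n(2r,I,b)+\log r\bigr),\qquad r\ge2,
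\]
with $C$ independent of $r$. Hence, if $\theta\in\Rz(u_0)$ and $I\ni\theta$, the function $n(r,I,a)$ has order less than $\rho$ for at most one value $a$. Its order never exceeds $\rho$, so $\theta\in\B(f)$.

\subsection{Proof of Lemma \ref{lem:compare}}

Let $\theta\in I\setminus\Rz(\tilde w)$. Choose an open arc $I_1\subset I$ about $\theta$ with $\mu_{\tilde w}(r,I_1)=O(r^\sigma)$, $\sigma<\rho$, and a smaller open arc $I_2\ni\theta$ whose closure lies in $I_1$. Take a smooth function $0\le\varphi\le1$, supported in $\Sigma(I_1)\cap\{1<|z|<2\}$, that equals $1$ on $\Sigma(I_2)\cap\{5/4\le|z|\le7/4\}$. Then
\[
\int\varphi(z/r)\,d(\mu_w-\mu_{\tilde w})(z)=\frac1{2\pi r^2}\int(w-\tilde w)(z)\,(\Delta\varphi)(z/r)\,dA(z)=O(r^{\sigma'})
\]
for some $\sigma'<\rho$. Summing over a geometric sequence of radii gives $\mu_w(r,I_2)=O(r^{\max\{\sigma,\sigma'\}})$, so $\theta\notin\Rz(w)$. Part (i) follows by symmetry. The same computation, with $h$ in place of $\tilde w$, proves (ii).

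\subsection{Proof of Lemma \ref{lem:green}}

We may assume $I=(0,\pi/k)$, so that $\sigma<k$. At the points $e^{x+iy}$ and $e^{x'+iy'}$, the Green function of $\Sigma(I)$ equals
\[
\frac12\log\frac{\cosh k(x-x')-\cos k(y+y')}{\cosh k(x-x')-\cos k(y-y')}.
\]
The numerator exceeds the denominator by at most $2$. Treating $|x-x'|\ge1$ and $|x-x'|<1$ separately, we see that the Green function is at most
\[
Ce^{-k|x-x'|}\Bigl(1+\log^+\frac1{|y-y'|}\Bigr).
\]
Let $P$ be the Green potential of $\mu_w$ in $\Sigma(I)$. The left side of \eqref{eq:green} is then at most
\[
C\int_{\Sigma(I)}\min\Bigl\{\frac r{|\xi|},\frac{|\xi|}r\Bigr\}^k\,d\mu_w(\xi)=O(r^\sigma),
\]
because $\sigma<k$. In particular the potential converges, and $w+P$ is harmonic. Finally, for $\sigma'>\sigma$, the function
\[
y\longmapsto\sum_{m\ge0}2^{-m\sigma'}\sup_{2^m\le t\le2^{m+1}}P(te^{iy})
\]
is integrable over $I$ by \eqref{eq:green}. It is therefore finite almost everywhere, which gives the last assertion.

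\end{document}
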